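\documentclass{amsart}
\usepackage{amssymb,amsfonts,amstext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\lin}[2]{[\,#1\;/\;#2\,]}
\newcommand{\cyc}[2]{(\,#1\;/\;#2\,)}

\begin{document}

\title[Ergodic measures of circle exchange maps with flips]{The number of ergodic measures of circle exchange maps with flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples $(n,f,k)$ for which there is a transitive exchange map of the circle with $n$ subintervals, $f\ge1$ flips and exactly $k$ ergodic measures. Each of these triples is realised by a minimal map. We solve the same problem for minimal exchange maps of an interval.
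\end{abstract}
\maketitle

\section{Introduction}

A transitive circle exchange transformation (CET) or interval exchange transformation (IET) may have several ergodic measures (see \cite{Ke2}). For orientation-preserving maps their number is well understood. It is at most the genus of the suspension surface (see \cite{Ka,Ve}), and this bound is attained (see \cite{Sa,Fi}).

Maps with flips correspond to flows on non-orientable surfaces, and almost all of them have periodic points (see \cite{No}). Gutierrez, Lloyd, Medvedev, Pires and Zhuzhoma \cite{GLMPZ} proved that a transitive CET with $n$ subintervals and $f\ge 1$ flips exists exactly when $n+f\ge5$. Their examples are uniquely ergodic, and they asked for minimal CETs and IETs with flips that are not. Linero Bas and Soler L\'opez constructed minimal uniquely ergodic IETs for all $n\ge4$ and all $f$ \cite{LS1}, and minimal IETs with two ergodic measures for $n=10$ \cite{LS2}. Recently they showed that transitive IETs with flips on four subintervals are uniquely ergodic \cite{LS3}. Skripchenko and Troubetzkoy \cite{ST} derived from oriented IETs families of transitive IETs with flips and many ergodic measures; we return to these in the final remark.

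In this article we find the exact range of the number of ergodic measures for every $n$ and $f$. In particular, the least number of subintervals of a minimal, non-uniquely ergodic exchange with flips is five on the circle and six on the interval.

The upper bound comes from representing distinct ergodic measures by disjoint closed curves. This idea is due, on orientable surfaces, to Lenzhen and Masur \cite{LM}, and we separate orbits with different statistics as in Masur's criterion \cite{Ma}. The examples come from a one-dimensional form of Penner's construction \cite{Pe} (see \cite{LiSt} for non-orientable surfaces), with rapidly growing exponents as in \cite{Ke2,Ga,BCH}.

\section{Statement of the results}

We keep the terminology of \cite{GLMPZ}. An \emph{$n$-CET} is an injective map $T$ from a circle with $n$ points removed into that circle, which is isometric on each of the $n$ remaining arcs and extends continuously to none of the removed points. These points are called \emph{singular}. An arc on which $T$ reverses orientation is a \emph{flip}. An \emph{$n$-IET} is defined in the same way on an open interval with $n-1$ points removed. The \emph{orbit} of $x$ consists of those points $T^j(x)$, $j\in\Z$, that are defined. The map is \emph{transitive} if some orbit is dense, and \emph{minimal} if moreover no orbit is finite. An \emph{ergodic measure} is an ergodic invariant Borel probability measure.

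\begin{theoremA}
Given $n\ge f\ge1$ and $k\ge1$, the following are equivalent:
\begin{itemize}
\item[(a)] some transitive $n$-CET with $f$ flips has exactly $k$ ergodic measures;
\item[(b)] some minimal $n$-CET with $f$ flips has exactly $k$ ergodic measures;
\item[(c)] either $2k<n$ and $(n,f)\ne(3,1)$, or $2k=n\ge6$ and $f<n$.
\end{itemize}
\end{theoremA}

No $2$-CET with flips is transitive (see \cite{Ke1}), and neither is a $3$-CET with exactly one flip (see \cite[Theorem 3.1]{GLMPZ}). Since (b) implies (a), the Main Theorem reduces to four statements:
\begin{itemize}
\item[(i)] (a) implies $2k\le n$, with strict inequality if $f=n$ (Theorem \ref{bound});
\item[(ii)] (a) fails if $n=4$ and $k=2$ (Theorem \ref{four});
\item[(iii)] (c) implies (b) if $f<n$ and $n\ge4$ (Theorem \ref{some});
\item[(iv)] (c) implies (b) if $f=n$ or $n=3$ (Theorem \ref{all}).
\end{itemize}
The corresponding results for intervals and for surfaces are Theorem \ref{iet} and Corollary \ref{surf}.

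We shall use the following standard facts, which hold also for exchanges of a finite disjoint union of open intervals. The first return map to an open interval $J$ exchanges finitely many intervals. The towers over them fill a finite union $U_J$ of intervals, which is invariant up to a finite set. If $T$ is transitive, every $U_J$ has finite complement. Then $T$ has no periodic points, its infinite half-orbits are dense, its invariant measures are non-atomic and of full support, and it has as many ergodic measures as its first return map to $J$. If $T$ has no finite orbit, then $U_J$ is, up to a finite set, a union of connected components of the space, because the jumps of its indicator function form a finite invariant set. In particular, a CET or IET without finite orbits is minimal.

\section{Ergodic measures of a CET with flips}\label{s:bound}

Let $T$ be an $n$-CET of $S^1=\R/\Z$. Glue the boundary arcs of $S^1\times[0,1]$ by $(x,1)\sim(Tx,0)$. We obtain a closed surface $M_T$ with a vertical flow, and $T$ is the return map to $S^1\times\{1/2\}$, which we identify with $S^1$. Let $s\ge1$ be the number of points of $M_T$ that come from endpoints of the glued arcs. Then $\chi(M_T)=s-n$. If $T$ has flips, $M_T$ is non-orientable, and so $\dim H_1(M_T;\R)=n+1-s$.

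\begin{theorem}\label{bound}
If a transitive $n$-CET with $f\ge1$ flips has $k$ distinct ergodic measures, then $2k\le n+1-s$. In particular $2k\le n$, and $2k<n$ if $f=n$.
\end{theorem}

\begin{definition}
A \emph{loop} is an orbit segment $x,Tx,\dots,T^mx$ together with a closed arc $J$ with endpoints $x$ and $T^mx$, such that $DT^m(x)=1$ and $T^jx\notin J$ for $0<j<m$. Its \emph{length} is $m$ and its \emph{width} is $|J|$. Two loops are \emph{disjoint} if they lie on different orbits and the arc of each misses the orbit segment of the other.
\end{definition}

Following the flow from $x$ to $T^mx$ and returning along $J$, we obtain a simple closed curve in $M_T$. It is two-sided because $DT^m(x)=1$. Disjoint loops give disjoint curves.

Let $T$ be transitive and let $\mu_1,\dots,\mu_k$ be distinct ergodic measures. After conjugating $T$ by a homeomorphism, we may assume that their average is the Lebesgue measure. Fix a Lipschitz function $\psi$ whose integrals with respect to the $\mu_i$ are distinct. Let $g(x)\in H_1(M_T;\R)$ be the class of the closed path that goes from $0$ to $x$ in $[0,1)$, follows the flow to $Tx$, and returns to $0$ in $[0,1)$. This is a step function of $x$.

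Put $R=n+3k$, $\eta=1/(24(R+1))$ and $C=4(R+1)^2$. The $\mu_i$ are mutually singular. By the theorems of Birkhoff, Lebesgue and Egorov, there are sets $K_i$ with $\mu_i(K_i)>1-\eta$, whose points have bi-infinite orbits avoiding $0$, such that, uniformly for $x\in K_i$:
\begin{itemize}
\item[(K1)] the Birkhoff averages at $x$ of $\psi$, of $g$ and of the indicator functions of the $n$ subintervals converge to their $\mu_i$-integrals;
\item[(K2)] for $j\ne i$ we have $\mu_j(J)/|J|\to0$ as $|J|\to0$, where $J$ is an arc with endpoint $x$.
\end{itemize}
A loop has \emph{colour $i$} if it starts in $K_i$ and its arc does not contain $0$.

\begin{lemma}\label{loops}
Given $L>0$, the following holds for all large integers $N$. Take a colour $i$ and at most $k-1$ pairwise disjoint loops of colours other than $i$, each of length at most $N$ and width at most $L/N$. Then there is a loop of colour $i$, disjoint from all of them, of length at most $N$ and width at most $C/N$.
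\end{lemma}

\begin{proof}
All estimates below are uniform in the given loops. By (K2), their arcs have $\mu_i$-measure $o(1/N)$. Together with Markov's inequality, this provides $z\in K_i$ such that the segment $Z_0=\{z,\dots,T^{N-1}z\}$ misses these arcs and has at most $3\eta N$ points outside $K_i$. By (K1), none of the given loops lies on the orbit of $z$. Let $Z$ be the union of $Z_0$ and the segments of the given loops. Call the components of $S^1-Z$ \emph{gaps}.

Suppose that a gap $\Delta$ contains no singular point, that neither endpoint of $\Delta$ is the last point of a segment, and that $T\Delta$ contains the first point of no segment. Then $T\Delta$ is a gap. At most $n+2k+k=R$ gaps violate these conditions. So the gaps split into at most $R$ \emph{chains} $\Delta,T\Delta,\dots,T^{H-1}\Delta$, along which $T$ acts isometrically.

Call a gap \emph{mixed} if exactly one of its endpoints is in $Z_0$. This property is constant along a chain. The gaps of a chain are disjoint, so the sums of $\psi$ over its two sequences of endpoints differ by at most the Lipschitz constant of $\psi$. For a mixed chain, (K1) shows that they differ by $H(\int\psi\,d\mu_i-\int\psi\,d\mu_j)+o(N)$ for some $j\neq i$. Hence there are $o(N)$ mixed gaps.

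Call a gap \emph{good} if both its endpoints are in $Z_0\cap K_i$, it does not contain $0$, and its length is at most $4(R+1)/N$. Of the $N$ gaps with left endpoint in $Z_0$, at most
$$o(N)+6\eta N+1+\frac{N}{4(R+1)}<\frac{N}{R+1}$$
are not good. It follows that there are $R+1$ consecutive good gaps. Their total length is at most $C/N$. Let $p_j=T^{t_j}z$, $0\le j\le R+1$, be their endpoints in order, and let $\varepsilon_j=DT^{t_j}(z)$.

If $\varepsilon_j=\varepsilon_{j+1}$ for some $j$, then $[p_j,p_{j+1}]$ is the arc of a loop as required. If the signs alternate and some $t_{j+1}$ is not between $t_j$ and $t_{j+2}$, then $[p_j,p_{j+2}]$ is such an arc.

In the remaining case the signs alternate and $(t_j)$ is monotone. Two of our $R+1$ gaps belong to one chain; write them as $\Delta$ and $T^h\Delta$ with $h\ge1$. Let $T^tz$ and $T^{t'}z$, $t<t'$, be the endpoints of $\Delta$. Monotonicity gives $t+h\ge t'$, so $T^{t'-t}$ is an isometry on the closure of $\Delta$. It reverses orientation and sends one endpoint of $\Delta$ to the other. Thus it fixes the midpoint of $\Delta$, which contradicts transitivity.
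\end{proof}

Since $T$ has no periodic points, the widths of the loops of any given length are bounded away from zero. So the length of a loop tends to infinity as its width tends to zero.

\begin{proof}[Proof of Theorem \ref{bound}]
For large $N$, we apply Lemma \ref{loops} $k$ times with $L=C$. We get disjoint loops $c_1,\dots,c_k$ of colours $1,\dots,k$, with lengths $m_i$ and arcs $J_i$, where $|J_i|\le C/N$. Each has a homology class $[c_i]$. Being two-sided, it also defines a class $c_i^*\in H^1(M_T;\R)$, which counts signed crossings. The curves are simple, two-sided and disjoint, so
\begin{equation}\label{orth}
c_i^*([c_j])=0\quad\text{for all }i,j.
\end{equation}
Let $A_j=\int g\,d\mu_j$. Other flow lines cross $c_i$ only along $J_i$, and always in the same direction, which we take to be the positive one. Closing up long $\mu_j$-typical orbits, we find $c_i^*(A_j)=\mu_j(J_i)$. By (K2) this matrix is strictly diagonally dominant for large $N$. Therefore the $c_i^*$ are linearly independent, and so are the $A_j$.

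The class $[c_j]$ is the sum of $g$ over the first $m_j$ points of $c_j$. By (K1), $[c_j]/m_j\to A_j$ as $N\to\infty$. Hence the $[c_j]$ are linearly independent for large $N$, and (\ref{orth}) gives $2k\le\dim H_1(M_T;\R)=n+1-s$.

If $f=n$, cutting $M_T$ along $S^1$ leaves a connected orientable surface with two boundary circles. Then $n-s$ is even, so $2k\le n-s<n$.
\end{proof}

\section{$4$-CETs with flips}

Theorem \ref{bound} allows two ergodic measures when $n=4$. Here we exclude this possibility.

\begin{theorem}\label{four}
Every transitive $4$-CET with flips is uniquely ergodic.
\end{theorem}

The proof is an infinite descent based on the next lemma.

\begin{lemma}\label{shorter}
Let $T$ be a transitive $4$-CET with $s=1$. Let $a,b$ be disjoint loops, each visiting all four subintervals before its last point, with lengths $m_a,m_b$ and widths $\varphi_a,\varphi_b$. If $\varphi_b>10\varphi_a$, then $m_a<m_b$.
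\end{lemma}

\begin{proof}
\emph{Step 1: thickening the loops.} Let $t$ be large, and choose integer multiples $t_a$ of $\varphi_a$ and $t_b$ of $\varphi_b$ in $[t,t+1]$. Let $x$ be the first point of $a$ and $J$ its arc. Replace each point $T^jx$, $0\le j<m_a$, by an arc $H_j$ of length $t_a$. Parametrise $H_0\cup J$ isometrically by $[0,t_a+\varphi_a]$, with $H_0=[0,t_a]$. Map $H_j$ onto $H_{j+1}$, and the last arc onto $[\varphi_a,t_a+\varphi_a]$, in each case with the orientation that $T$ has at $T^jx$. If $T$ sends an old point to $y\in J$, send it to $y-t_a$ instead. Do the same for $b$.

The result is a $4$-CET $T_t$ with the same cyclic orders and flips as $T$. A point that arrives in $(0,\varphi_a)$ advances by $\varphi_a$ every $m_a$ steps, until it has advanced by $t_a$; likewise for $b$. Thus $T_t$ is a tower over $T$, and it has no periodic points.

Now collapse the old arcs to points and give the new arcs unit length. We obtain a $4$-CET $P$, again with the same cyclic orders and flips. It permutes $m_a+m_b$ \emph{cells} in two cycles, and each cell first returns to itself by the identity. Call the endpoints of cells \emph{junctions}. The lengths and translation parameters of $T_t$ are $t$ times those of $P$, up to errors $O(1)$ as $t\to\infty$.

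No junction is periodic. Indeed, suppose that a junction $z$ has least period $p$. Then $T_t^p$ is an isometry within distance $3t/4$ of the corresponding place, and it moves that place by $O(1)$. It has no fixed point, so it is a translation. Hence both cells adjacent to $z$ have period $p$, and the length of the translation equals the width of the loop to which either cell belongs. As $\varphi_a\ne\varphi_b$, they belong to the same cycle. The orbit of $z$ then accounts for all $2p$ ends of the cells of this cycle, so these cells cover the circle. This is absurd.

\emph{Step 2: the two cylinders.} It follows that the junctions form four orbits, each running from a singular point of $P^{-1}$ to a singular point of $P$. So $M_P$ consists of two cylinders of closed flow lines, of circumferences $m_a$ and $m_b$, glued along a graph with one vertex and four edges of positive length. Call the four boundary circles of the cylinders \emph{borders}, and call the two borders of a cylinder \emph{partners}. Partners have equal length.

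Attach a disc along each border in place of the cylinders. We get a closed connected surface of Euler characteristic $1-4+4=1$. Let $\mathcal D$ be the dual graph. Its vertices are the borders, and the length $|V|$ of a border $V$ is the total length of the edges at $V$, where an edge from $V$ to itself counts twice. The graph $\mathcal D$ is connected. It is not bipartite, since otherwise orienting the borders of one class along the flow, and the others against it, would orient the surface. So its unique cycle has one edge or three.

Suppose that $\mathcal D$ is a triangle $V_1V_2V_3$ with $V_4$ attached to $V_3$, and write $l_{ij}$ for the edge lengths. Since $|V_3|>|V_4|$, we may assume that $V_4$ is the partner of $V_1$, and $V_2$ that of $V_3$. Then $l_{34}=l_{12}+l_{13}$ and $l_{12}=l_{13}+l_{34}$, which is impossible.

Thus $\mathcal D$ is a tree together with an edge from some border $A$ to itself. If the tree is a star, its centre is not $A$, as $A$ would be longer than every other border. The centre is then longer than the two ends other than $A$, so it is the partner of $A$. If the tree is a path $V_1V_2V_3V_4$, the extra edge makes $|V_1|+|V_3|\neq|V_2|+|V_4|$, so the pairs of partners are $V_1,V_3$ and $V_2,V_4$. Here $A=V_2$ would give $|V_2|>|V_1|=|V_3|>|V_4|=|V_2|$. The case $A=V_3$ is symmetric, so $A$ is an end of the path.

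In both cases we have the following picture. The borders other than $A$ form a path $V,W,V'$, with edges $e_1=VW$ and $e_2=WV'$. A single edge $e_0$ joins $A$ to one of them. The pairs of partners are $A,W$ and $V,V'$. One of $V,V'$ consists of a single edge, which is a proper part of $W$, and therefore $|V|<|W|$. So the lemma holds if $V,V'$ bound the cylinder of $a$. We assume that they bound the cylinder of $b$, and find a periodic point of $T_t$.

\emph{Step 3: a periodic point.} Consider an occurrence of an edge $e$ in a border $B$. The orbit under $T_t$ of the singular point of $T_t^{-1}$ at the start of $e$ follows $e$, and passes the singular point at the end of $e$ at distance $O(1)$. Hence there is a number $\omega(e,B)=O(1)$ with the following property. A point that starts $e$ on the side of $B$ at \emph{depth} $y<2t/3$, that is, at distance $y$ from the initial singular point, ends $e$ at signed depth $y-\omega(e,B)$. If this number is positive, the point starts the next edge of $B$ at this depth. If it is negative, the point \emph{crosses} $e$: it starts the next edge of the border on the other side of $e$, at depth $\omega(e,B)-y$.

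The two sides of an edge have opposite values of $\omega$. In the middle of a thickened loop, one turn is a translation by the width of the loop. So the sums of $\omega$ along two partners are opposite, and their absolute value is that width. Summing along $A$, we get $|\omega(e_0,A)|=\varphi_a$. Name $V,V'$ so that the sum along $V$ is $+\varphi_b$. Then $\omega(e_1,V)$ and $\omega(e_2,W)$ are both equal to $\varphi_b$, except that the first is changed by $\pm\varphi_a$ if $e_0$ lies on $V$, and the second if $e_0$ lies on $V'$.

Let $Y=(2\varphi_a,\varphi_b-2\varphi_a)$, and follow a point that starts $e_1$ along $V$ at depth $y\in Y$. It crosses $e_1$ and then $e_2$, without crossing $e_0$, and arrives along $V'$ at depth $y+\mathrm{const}>\varphi_a$. From then on it gains $\varphi_b$ at each turn, and it traverses the cylinder. Depths along $V$ and $V'$ are measured in opposite directions. So there is a constant $c$ such that the point later starts $e_1$ along $V$ at depths congruent to $c-y$ modulo $\varphi_b$, which decrease by $\varphi_b$ at each turn. If $y'\in Y$ is congruent to $c-y$, the point reaches depth $y'$ without another crossing.

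Since $|Y|>\varphi_b/2$, there are $y,y'\in Y$ with $y+y'\equiv c$ modulo $\varphi_b$. The point at depth $y$ returns at depth $y'$, and then again at depth $y$. It is periodic, which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Suppose that $T$ has two ergodic measures. Then $s=1$ by Theorem \ref{bound}. We use the setting of Section \ref{s:bound} with $k=2$, and Lemma \ref{loops} with $L=12C$. For large $N_0$, take a loop $c_0$ of colour $1$, length at most $N_0$ and width at most $C/N_0$.

Given a coloured loop $c_j$ of length at most $N_j$ and width $\varphi_j\le C/N_j$, put $N_{j+1}=\lceil 11C/\varphi_j\rceil$. Then $N_{j+1}\ge N_j$ and $\varphi_j\le L/N_{j+1}$. So there is a loop $c_{j+1}$ of the other colour, disjoint from $c_j$, of length at most $N_{j+1}$ and width $\varphi_{j+1}\le C/N_{j+1}\le\varphi_j/11$. If $N_0$ is large, all these loops visit every subinterval, by (K1). By Lemma \ref{shorter}, their lengths form an infinite strictly decreasing sequence of positive integers, which is impossible.
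\end{proof}

\section{Inverse Rauzy induction with flips}

A \emph{scheme} consists of two words $p,q$, the \emph{top} and \emph{bottom} rows, each containing every letter of an alphabet once, together with a set of \emph{flipped} letters. The \emph{linear} scheme $\lin pq$ describes the exchanges of an interval whose subintervals are in the order $p$ and whose images are in the order $q$. The \emph{cyclic} scheme $\cyc pq$ does the same on the circle; its rows are read cyclically, each independently of the other.

A scheme is \emph{$k$-realisable} if some exchange that it describes, left undefined at all endpoints of the subintervals, has no finite orbit and has exactly $k$ ergodic measures. Two consecutive letters $PQ$ of the top row form a \emph{removable pair} if both are unflipped and $PQ$ occurs in the bottom row, or both are flipped and $QP$ occurs there. A scheme is \emph{proper} if it has no removable pair. A proper $k$-realisable scheme with $n$ letters, $f$ of them flipped, thus gives a minimal $n$-IET or $n$-CET with $f$ flips and $k$ ergodic measures.

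We write $\bar z$ for the word $z$ read backwards. We write $z^*$ for $\bar z$ when, in addition, every letter of $z$ has changed from flipped to unflipped or conversely. This change affects both rows. The notation $\Sigma\Rightarrow\Sigma'$ means that, for each $k$, if $\Sigma$ is $k$-realisable then so is $\Sigma'$.

\begin{lemma}\label{moves}
The following implications hold. They remain true if the rows are interchanged, or if both rows are read backwards.
\begin{itemize}
\item[(R1)] $\lin{x\alpha}{y\alpha z_1z_2}\Rightarrow\lin{x\alpha}{y\alpha z_2z_1}$, if the letter $\alpha$ is unflipped.
\item[(R2)] $\lin{x\alpha}{y_1z\alpha y_2}\Rightarrow\lin{x\alpha}{y_1\alpha y_2z^*}$, if the letter $\alpha$ is flipped.
\item[(C1)] $\cyc pq\Leftrightarrow\lin{pA}{Aq}\Leftrightarrow\lin{Ap}{qA}$, where $A$ is a new unflipped letter.
\item[(C2)] $\lin{xPQy}{PzQ}\Rightarrow\cyc{xPy}{Pz}$, if the letters $P,Q$ are flipped.
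\end{itemize}
\end{lemma}

\begin{proof}
For (R1) and (R2) we move one letter at a time. Let $\beta$ be the letter just after $\alpha$ in the bottom row for (R1), and just before it for (R2). Move $\beta$ to the end of that row, changing its sign in the case (R2), and add the length of $\beta$ to that of $\alpha$. One step of Rauzy induction (see \cite{No} or \cite[Section 4]{GLMPZ}) takes the new map to the old one. Every new orbit meets the old interval, and so contains an old orbit. Hence no finite orbit appears, and the number of ergodic measures is unchanged.

An exchange with scheme $\cyc pq$ has the form $x\mapsto S(x)+a$ modulo $1$, where $S$ has scheme $\lin pq$ and $a>0$. It is the first return map to $(0,1]$ of the map of $(0,1+a)$ that equals $S(x)+a$ for $x<1$ and $x-1$ for $x>1$. Up to scale, the latter is the general exchange with scheme $\lin{pA}{Aq}$, and all its orbits meet $(0,1]$ with bounded gaps. This proves the first equivalence in (C1). The second follows by inverting the maps.

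In (C2), identify the endpoints of the interval. The map extends continuously to the point between $P$ and $Q$, and sends it to the new point of the circle. So $P$ and $Q$ merge, and one orbit gains one point.

The symmetric versions follow by inverting the maps or reflecting the space.
\end{proof}

\begin{lemma}\label{reverse}
If the letters $D_1,D_2$ are flipped and $q$ contains an unflipped letter, then
$\cyc{D_1D_2\,p}{D_1D_2\,q}\Rightarrow\cyc{D_1D_2\,p}{D_1D_2\,q^*}$.
If the first scheme is proper, so is the second.
\end{lemma}

\begin{proof}
Write $p=p_1Pp_2$ and $q=q_1Pq_2$ with $P$ unflipped. Apply in turn (C1), (R1) at $P$, (R2) at $D_2$, and (R2) at $D_1$. We obtain
\begin{align*}
&\lin{D_2\,p_1Pp_2D_1A}{Aq_2D_1D_2\,q_1P}\\
\Rightarrow{}&\lin{D_2\,p_1PAp_2D_1}{Aq_2D_1D_2\,q_1P}\\
\Rightarrow{}&\lin{D_2\,p_1PAp_2D_1}{(q_1P)^*Aq_2D_1D_2}\\
\Rightarrow{}&\lin{D_2\,p_1PAp_2D_1}{(q_1P)^*D_1D_2(Aq_2)^*}.
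\end{align*}
Now $P$ and $A$ are flipped, and (C2) gives the required scheme. In it, no pair involving $D_1$ or $D_2$ is removable, and a pair inside $p$ is removable only if it was so before.
\end{proof}

\begin{lemma}\label{unflip}
Let $\Theta=\cyc{\gamma\alpha x}{\alpha\gamma v}$ be a proper $k$-realisable scheme with $n\ge4$ letters, in which $\gamma$ is the only unflipped letter. Then there are proper $k$-realisable schemes of the following kinds:
\begin{itemize}
\item[(a)] cyclic, with $n$ letters and $f$ flips, for each $1\le f\le n-1$;
\item[(b)] linear, with $n+1$ letters and $f$ flips, for each $1\le f\le n+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $f=n-1$ take $\Theta$. Otherwise write $v=v'z$, where $v'$ has $f-1$ letters. Let $\delta$ be the first letter of $z$, and write $x=x_1\delta x_2$. By (C1), (R2) at $\alpha$, (R1) at $\delta$, and (C1) again,
\begin{align*}
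\Theta&\Rightarrow\lin{Ax_1\delta x_2\gamma\alpha}{\gamma v'z\alpha A}
\Rightarrow\lin{Ax_1\delta x_2\gamma\alpha}{\gamma v'\alpha Az^*}\\
&\Rightarrow\lin{Ax_1\delta\alpha x_2\gamma}{\gamma v'\alpha Az^*}
\Rightarrow\cyc{Ax_1\delta\alpha x_2}{v'\alpha Az^*}.
\end{align*}
The flipped letters are now the $f$ letters of $v'\alpha$.

We check that this scheme is proper. A removable pair inside $x_1\delta$ or $x_2$ would be removable in $\Theta$. The pair $\delta\alpha$ has opposite signs. The pair ending in $A$ is not removable, because $\alpha$ is flipped and precedes $A$ in the bottom row. If $AQ$ were removable, $Q$ would be first in $x$ and last in $z$, so $\alpha Q$ would be removable in $\Theta$. If $\alpha Q$ were removable, $Q$ would be first in $x_2$ and last in $v'$, so $\delta Q$ would be removable in $\Theta$.

(b) For $f\le n-1$ apply (C1) to the schemes in (a). For the last two values, interchange the rows of $\Theta$, and use (C1), (R2) at $\alpha$, and (R2) at $\gamma$:
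$$\lin{A\gamma v\alpha}{\gamma\alpha xA}\Rightarrow\lin{A\gamma v\alpha}{\alpha xA\gamma}\Rightarrow\lin{\gamma v\alpha A}{\alpha xA\gamma}.$$
In the second scheme only $A$ is unflipped, and in the third every letter is flipped. In these two schemes no pair involving $A$ or $\gamma$ is removable, and any other removable pair would come from $\Theta$.
\end{proof}

\section{Renormalisable exchange maps on graphs}

Let $G$ be a finite connected graph with at least two vertices. We allow double edges, but no edge from a vertex to itself. Fix a cyclic order of the edges at each vertex. Given positive weights $w=(w_u)$ on the vertices, let $X_w$ be the set of triples $(u,e,x)$, where $e$ is an edge at $u$ and $0<x<w_u$. It is a disjoint union of intervals $X_w(u,e)$. If $e'$ is the successor of $e$ at $u$, and $v$ is the other end of $e'$, we set
$$F_w(u,e,x)=\begin{cases}(u,e',x-w_v)&\text{if }x>w_v,\\ (v,e',w_v-x)&\text{if }x<w_v.\end{cases}$$
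We say that the point \emph{arrives} at $e'$ with coordinate $x$. The map $F_w$ is an injective piecewise isometry of $X_w$.

\begin{definition}
Place $k$ tokens on distinct, pairwise non-adjacent vertices. A \emph{slide} moves one token along an edge so that the tokens remain on distinct, pairwise non-adjacent vertices. The graph is \emph{$k$-mobile} if there is an infinite sequence of slides of $k$ tokens in which every vertex is vacated infinitely often.
\end{definition}

\begin{theorem}\label{graph}
Let $G$ be $k$-mobile, and list its vertices in any order. There are weights $w$, each larger than twice the sum of the later ones, such that $F_w$ is minimal and has exactly $k$ ergodic measures.
\end{theorem}

For a vertex $u$, let $\phi_u(w)$ be the sum of $w_v$ over all edges $uv$. Let $Q_u$ be the invertible linear map that adds $\phi_u(w)$ to $w_u$ and fixes the other coordinates.

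\begin{lemma}\label{induce}
Let $w'$ be positive and $w=Q_uw'$. Then $F_{w'}$ is the first return map of $F_w$ to $X_{w'}$. The excursions outside $X_{w'}$ cover $X_w-X_{w'}$ up to a finite set, and each visits every interval $X_w(u,e)$ once. If adjacent vertices have different weights in $w'$, then every orbit of $F_w$ meets $X_{w'}$.
\end{lemma}

\begin{proof}
The two maps agree on $X_{w'}$, except at points that arrive at an edge $e=uv$ from the vertex $v$. Such a point, with coordinate $x<w_v$, is sent by $F_w$ to $(u,e,w_u-x)$. It passes all the other edges at $u$ with coordinate larger than $w'_u$, and arrives at $e$ again with coordinate $w'_u+w_v-x$. It then goes to $(u,e,w'_u-x)$ if $x<w'_u$, and to $(v,e,x-w'_u)$ if $x>w'_u$. This is its image under $F_{w'}$.

Going backwards from a point outside $X_{w'}$, the coordinate increases until we reach either the start of an excursion or a point $(u,e,w_u-w_v)$ with $e=uv$. The forward orbit of the latter arrives at $e$ with coordinate $w'_u$, and it enters $X_{w'}$ if $w'_u\ne w'_v$.
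\end{proof}

The next lemma is the analogue of the description of invariant measures by Rauzy induction.

\begin{lemma}\label{cone}
Let $u_1,u_2,\dots$ be a sequence in which every vertex occurs infinitely often. Let $\Lambda$ be the cone of non-negative weights and $\mathcal C=\bigcap_tQ_{u_1}\cdots Q_{u_t}\Lambda$. Then every non-zero $w\in\mathcal C$ is positive, and $F_w$ is minimal with exactly $\dim\mathcal C$ ergodic measures.
\end{lemma}

\begin{proof}
Define $w^0=w$ and $w^{t-1}=Q_{u_t}w^t$. The vectors $w^t$ are non-zero, non-negative and non-increasing. If $v$ is adjacent to $u=u_t$, then
\begin{equation}\label{step}
w^{t-1}_u-w^t_u\ge w^t_v=w^{t-1}_v.
\end{equation}
Some coordinate is positive for all $t$. By (\ref{step}) and connectedness, all coordinates are. The same inequality shows that $w^t\to0$. It also shows that adjacent coordinates of $w^t$ are different, since the vertex that occurs first in $u_{t+1},u_{t+2},\dots$ has the larger weight.

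By Lemma \ref{induce}, every orbit meets all the nested sets $X_{w^t}$. Their intersection is empty, so no orbit is finite. At each edge, $F_w$ links the two incoming and the two outgoing intervals together. As $G$ is connected, no proper non-empty union of components of $X_w$ is invariant. Hence $F_w$ is minimal.

Let $\nu$ be a finite invariant measure, and put $\nu^t(u,e)=\nu(X_{w^t}(u,e))$. The difference $\nu^{t-1}(u,e)-\nu^t(u,e)$ vanishes for $u\ne u_t$. For $u=u_t$ it is the total mass of the intervals from which the excursions start, and this does not depend on $e$. Since $\nu^t\to0$, the number $\nu^t(u,e)$ depends only on $u$, and $\nu^{t-1}=Q_{u_t}\nu^t$. So $\nu\mapsto\nu^0$ is a linear map into $\mathcal C$.

This map is injective. Indeed, each interval of continuity of $F_{w^t}$ is a component of $X_{w^t}$, or is mapped onto one, or is the complement in a component of an interval of the second kind. Thus $\nu^0$ determines the masses of the levels of the towers over these intervals, and the lengths of the levels tend to zero.

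It is also surjective. Take a non-zero $\tilde w\in\mathcal C$, and move the weights along the segment from $w$ to $\tilde w$. All the corresponding maps are minimal. So the backward orbits of the singular points remain infinite and dense, and their points move continuously without colliding. Matching these points gives a conjugacy from $F_w$ to $F_{\tilde w}$ that is an increasing homeomorphism on each component. The pull-back $\nu$ of the Lebesgue measure has $\nu^0=\tilde w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
Let $u_t$ be the vertex vacated by the $t$-th slide. Put $M_0=\mathrm{Id}$ and $M_t=M_{t-1}Q_{u_t}^{N_t}$. Passing from $M_{t-1}$ to $M_t$ adds $N_t$ or $2N_t$ times the column of $u_t$ to the column of each neighbour of $u_t$, and changes no other column. We compare columns after normalising them in the $\ell^1$ norm. Choose $N_t\ge1$ so large that each changed column is within $2^{-t-1}$ of the column of $u_t$.

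Assign to each token the normalised column of the vertex that it occupies. At the $t$-th slide, the vector of the moving token changes by at most $2^{-t-1}$. The other tokens are not adjacent to $u_t$, so their vectors do not change. Hence the $k$ vectors converge to limits $z_1,\dots,z_k$ in $\mathcal C=\bigcap_tM_t\Lambda$. These lie within $1/2$ of distinct standard basis vectors, so they are linearly independent.

Every column is changed infinitely often, so its distance to $\{z_1,\dots,z_k\}$ tends to zero. Therefore $\mathcal C$ is the cone spanned by the $z_i$, and $\dim\mathcal C=k$. Take a non-zero vector of $\mathcal C$; it is positive by Lemma \ref{cone}. Apply to it a high power of $Q_u$ for each $u$ in turn, from the last vertex of the list to the first. This produces the required inequalities. It only prefixes finitely many terms to the sequence of vertices, so the new cone also has dimension $k$, and Lemma \ref{cone} applies.
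\end{proof}

We now read off a cyclic scheme from $F_w$. Let $r$ be the first vertex of the list. Let $e_1,\dots,e_d$ be its edges in cyclic order, leading to vertices $b_1,\dots,b_d$. A \emph{trip} starts at a point $(b_j,e_j,y)$, and ends when the orbit first arrives at some $e_l$, say with coordinate $y'$. We take as letters the intervals of continuity of $(j,y)\mapsto(l,y')$. A letter is flipped if $y'$ decreases as $y$ increases. Let $p$ list the letters by increasing $j$, and for fixed $j$ by decreasing $y$. Let $q$ list them by increasing $l$, and for fixed $l$ by decreasing $y'$.

\begin{lemma}\label{trips}
For $w$ as in Theorem \ref{graph}, the scheme $\cyc pq$ is $k$-realisable.
\end{lemma}

\begin{proof}
Put $\sigma_j=w_{b_1}+\dots+w_{b_j}$, so that $\sigma_d<w_r$. Consider the first return map to $X_w(r,e_d)$. A point $x>\sigma_d$ returns at $x-\sigma_d$. A point $\sigma_j-y$ with $0<y<w_{b_j}$ makes the trip starting at $(b_j,e_j,y)$, and returns at $(w_r-\sigma_d)+\sigma_l-y'$. So the first return map has scheme $\lin{pA}{Aq}$. It has no finite orbit and has $k$ ergodic measures. Now apply (C1).
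\end{proof}

\section{Minimal CETs with fewer flips than subintervals}

Put $\kappa_4=1$, and $\kappa_n=\lfloor n/2\rfloor$ for $n\ge5$.

\begin{theorem}\label{some}
Let $n\ge4$ and $1\le k\le\kappa_n$. For each $1\le f\le n-1$ there is a minimal $n$-CET with $f$ flips and exactly $k$ ergodic measures. For each $1\le f\le n+1$ there is a minimal $(n+1)$-IET with $f$ flips and exactly $k$ ergodic measures.
\end{theorem}

\begin{proof}
Start with a triangle $r,u,v$, and attach a leaf $v'$ to $v$. If $n\ge5$, attach to $r$ one leaf and $j=\lfloor(n-5)/2\rfloor$ paths of two edges. If $n\ge6$ is even, attach also a leaf $u'$ to $u$. The resulting graph has $\kappa_n$ leaves, and their neighbours are distinct.

This graph is $k$-mobile. Indeed, place the tokens on $k$ leaves. Given an unoccupied vertex, a token nearest to it can travel to it along a shortest path and come back: the path contains no neighbour of another occupied leaf, since that leaf would be nearer. Doing this for all unoccupied vertices vacates every vertex, and we repeat indefinitely.

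Order the edges at $r$ as follows: to $u$, to $v$, to the leaf, to the paths. At $u$ use the order $r,u',v$, and at $v$ the order $r,v',u$, omitting whatever is absent. Apply Theorem \ref{graph} with a list that begins with $r,u$ and has the leaves at the end.

A point with coordinate $y$ on a vertex $b$ that arrives at the edge to a leaf $b'$ continues on $b$ with coordinate $y-w_{b'}$ modulo $w_b$, possibly after visiting $b'$. Using this, we list the trips.
\begin{itemize}
\item Trips starting on $v$ form a letter $D_1$ for $y>w_{v'}$ and a letter $D_2$ for $y<w_{v'}$. They end on $u$, at $w_u+w_{v'}-y$ and $w_u-w_v+w_{v'}-y$ respectively.
\item Put $c=w_{u'}$, or $c=0$ if $u'$ is absent. Trips starting on $u$ form a letter $B$ for $y>c+w_v$, a letter $C$ for $c<y<c+w_v$, and a letter $E$ for $y<c$. The letter $B$ ends on $u$ at $y-c-w_v$, the letter $C$ on $v$ at $w_v+c-y$, and the letter $E$ on $u$ at $y-c+w_u-w_v$.
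\item The leaf at $r$ gives one unflipped letter $F$. Each path gives two unflipped letters $X_i,Y_i$, which are interchanged.
\end{itemize}
By Lemma \ref{trips}, the scheme
$$\Psi_n=\cyc{B\,C\,E\,D_1D_2\,F\,X_1Y_1\cdots X_jY_j}{D_1D_2\,E\,B\,C\,F\,Y_1X_1\cdots Y_jX_j}$$
is $k$-realisable. Here $E$ is present only for even $n\ge6$, and $F$ only for $n\ge5$. The scheme has $n$ letters, its flipped letters are $C,D_1,D_2$, and it is proper by inspection.

Both rows contain $D_1D_2$, so Lemma \ref{reverse} applies. In the resulting proper scheme, $C$ is the only unflipped letter, the top row contains $BC$, and the bottom row contains $CB$. After interchanging the rows, we conclude by Lemma \ref{unflip} with $\gamma=C$ and $\alpha=B$.
\end{proof}

\section{Minimal CETs with all subintervals flipped}

\begin{theorem}\label{all}
If $k\ge1$ and $2k<n$, there is a minimal $n$-CET with $n$ flips and exactly $k$ ergodic measures. There is also a minimal, uniquely ergodic $3$-CET with two flips.
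\end{theorem}

The case $n=3$ is already in \cite{GLMPZ}; the argument below includes it.

\begin{proof}
Let $h=\lfloor(n-1)/2\rfloor\ge k$, and take the cycle $r,v_1,\dots,v_{2h}$. Let $e_1=rv_1$ and $e_2=rv_{2h}$. If $n$ is even, add a second edge $e_3$ from $r$ to $v_{2h}$, placed directly after $e_2$ in the cyclic orders at both ends.

This graph is $k$-mobile. The clockwise distances between consecutive tokens add up to $2h+1>2k$, so one of them is at least $3$, and some token can advance clockwise. Continuing forever, some token goes round infinitely often.

Apply Theorem \ref{graph} with the list $r,v_1,\dots,v_{2h}$. A point that arrives at an edge leading to a heavier vertex always moves to that vertex. So a trip starting on $v_1$ either turns back at some $v_i$, $i<2h$, and returns directly to $e_1$, or reaches $v_{2h}$ and ends at $e_2$. This gives unflipped letters $B_i$ and a flipped letter $C$. Trips starting at the last edge of $r$ run directly down to $v_1$, and give a flipped letter $D$. For even $n$, the trips from $e_2$ to $e_3$ give one more unflipped letter $B_0$.

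Let $p_i$ list the letters entering $v_i$ from its predecessor, and let $q_i$ list those about to leave $v_i$ for its predecessor, both by decreasing coordinate. The formula for $F_w$ gives
$$p_{2h}=C,\qquad p_i=B_i\,\bar p_{i+1},\qquad q_{2h}=D,\qquad q_i=\bar q_{i+1}B_i.$$
Put $x=B_1B_3\cdots B_{2h-1}$ and $y=B_{2h-2}\cdots B_4B_2B_0$, omitting $B_0$ here and below if $n$ is odd. By Lemma \ref{trips}, the scheme
$$\cyc{p_1B_0D}{q_1CB_0}=\cyc{DxCy}{D\bar xC\bar y}$$
is $k$-realisable. For $n=3$ it is proper and has two flips, which proves the last assertion.

Now apply (C1), (R2) at $C$, and (R2) at $D$:
$$\lin{AyDxC}{D\bar xC\bar yA}\Rightarrow\lin{AyDxC}{DC\bar yAx}\Rightarrow\lin{\bar xAyDC}{DC\bar yAx}.$$
The letters of $x$ have changed sign twice, so they are unflipped again. The first letter of the top row is the last one of the bottom row. Removing it by (C1), we get $\cyc{DCz}{DC\bar z}$, where $z$ consists of $n-2$ unflipped letters. Lemma \ref{reverse} then gives $\cyc{DCz}{DCz}$ with all letters flipped. This scheme is proper because $n\ge3$.
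\end{proof}

This completes the proof of the Main Theorem.

\section{Minimal IETs with flips and non-orientable surfaces}

\begin{theorem}\label{iet}
Given $d\ge f\ge1$ and $k\ge1$, there is a minimal $d$-IET with $f$ flips and exactly $k$ ergodic measures if and only if $d\ge4$, $2k<d$ and $(d,k)\ne(5,2)$.
\end{theorem}

\begin{proof}
For $d\ge5$ the examples are given by Theorem \ref{some}. For $d=4$ we have $k=1$, and they are given in \cite{GLMPZ,LS1}.

Conversely, let $T$ be a minimal $d$-IET of $(0,1)$ with flips and $k$ ergodic measures. Regarding $T$ as a map of the circle, we get from Lemma \ref{loops} a loop $x,\dots,T^mx$ on a bi-infinite orbit of $T$, with arc $J\subset(0,1)$. Let $S$ be the first return map to $J$, with the endpoints of $J$ identified. Since $DT^m(x)=1$, points just outside $J$ near $x$ enter $J$ near $T^mx$. So the endpoints cause no discontinuity on this circle. Every singular point of $S$ is thus a point whose orbit meets a singular point of $T$ before it returns. Hence $S$ is a transitive $n$-CET with $n\le d-1$, and it has $k$ ergodic measures.

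We claim that $S$ has flips. Otherwise, set $\varepsilon(z)=DT^j(z)$, where $j\ge0$ is the first entry time of $z$ into $J$. This is a step function, and $\varepsilon(z)=DT(z)\varepsilon(Tz)$ outside a finite set. Its jumps form a finite invariant set, so by minimality it has none. Then $T$ has no flips, a contradiction.

The Main Theorem now gives $n\ge3$, $2k\le n$ and $(n,k)\ne(4,2)$. These imply the stated conditions.
\end{proof}

We also obtain the non-orientable counterpart of the theorems of Katok \cite{Ka} and Sataev \cite{Sa}.

\begin{corollary}\label{surf}
Let $g\ge4$ and $k\ge1$. The closed non-orientable surface of genus $g$ is homeomorphic to $M_T$ for some minimal CET $T$ with exactly $k$ ergodic measures if and only if $2k<g$.
\end{corollary}

\begin{proof}
The genus of $M_T$ is $n+2-s$, so necessity is Theorem \ref{bound}. For sufficiency, note that $s$ depends only on the scheme. If $g$ is even, use the fully flipped scheme of Theorem \ref{all} with $n=g-1$. It is $((n-1)/2)$-realisable and $n-s$ is even, so $s=1$. If $g\ge7$ is odd, use $\Psi_n$ with $n=g-1$. It is $(n/2)$-realisable, so again $s=1$. If $g=5$, use $\Psi_5$, which has $s=2$: the singular points between $B,C$, between $C,D_1$ and between $D_2,F$ give one point of $M_T$, and the other two give another.
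\end{proof}

\begin{remark}
In Theorem \ref{iet}, unlike in the Main Theorem, minimality cannot be weakened to transitivity. Conjugate Keane's non-uniquely ergodic $4$-IET \cite{Ke2} by the map that reflects its last subinterval and fixes the others. The result is a transitive IET with flips, with at most five subintervals and two ergodic measures. The left endpoint of the reflected subinterval is a finite orbit. By Theorem \ref{iet}, the non-uniquely ergodic $5$-IETs of \cite{ST}, which are called minimal there, also have finite orbits in the sense used here, although all their infinite orbits are dense.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCH} M.~Bestvina, J.~Chaika and S.~Hensel, \emph{Ergodic measures in strata}, arXiv:2508.16215.

\bibitem{Fi} J.~Fickenscher, \emph{Self-inverses, Lagrangian permutations and minimal interval exchange transformations with many ergodic measures}, Commun. Contemp. Math. \textbf{16} (2014); arXiv:1202.4035.

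\bibitem{Ga} D.~Gabai, \emph{Almost filling laminations and the connectivity of ending lamination space}, Geom. Topol. \textbf{13} (2009), 1017--1041.

\bibitem{GLMPZ} C.~Gutierrez, S.~Lloyd, V.~Medvedev, B.~Pires and E.~Zhuzhoma, \emph{Transitive circle exchange transformations with flips}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 251--263; arXiv:0711.3821.

\bibitem{Ka} A.~B.~Katok, \emph{Invariant measures of flows on oriented surfaces}, Dokl. Akad. Nauk SSSR \textbf{211} (1973), 775--778.

\bibitem{Ke1} M.~Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.

\bibitem{Ke2} M.~Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. \textbf{26} (1977), 188--196.

\bibitem{LM} A.~Lenzhen and H.~Masur, \emph{Criteria for the divergence of pairs of Teichm\"uller geodesics}, Geom. Dedicata \textbf{144} (2010), 191--210.

\bibitem{LiSt} L.~Liechti and B.~Strenner, \emph{Minimal Penner dilatations on nonorientable surfaces}, arXiv:1807.08940.

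\bibitem{LS1} A.~Linero Bas and G.~Soler L\'opez, \emph{Minimal interval exchange transformations with flips}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 3101--3144.

\bibitem{LS2} A.~Linero Bas and G.~Soler L\'opez, \emph{Minimal non uniquely ergodic flipped IETs}, arXiv:2001.10989.

\bibitem{LS3} A.~Linero Bas and G.~Soler L\'opez, \emph{On the non existence of minimal non-uniquely ergodic $4$-IETs with flips}, arXiv:2611.33477.

\bibitem{Ma} H.~Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. \textbf{66} (1992), 387--442.

\bibitem{No} A.~Nogueira, \emph{Almost all interval exchange transformations with flips are nonergodic}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 515--525.

\bibitem{Pe} R.~C.~Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

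\bibitem{Sa} E.~A.~Sataev, \emph{On the number of invariant measures for flows on orientable surfaces}, Math. USSR-Izv. \textbf{9} (1975), 813--830.

\bibitem{ST} A.~Skripchenko and S.~Troubetzkoy, \emph{On the Hausdorff dimension of minimal interval exchange transformations with flips}, J. London Math. Soc. \textbf{97} (2018), 149--169; arXiv:1510.02362.

\bibitem{Ve} W.~A.~Veech, \emph{Interval exchange transformations}, J. Analyse Math. \textbf{33} (1978), 222--272.

\end{thebibliography}

\end{document}
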